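\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{\mathscr B}
\def\uno{\mathsf 1}
\def\HH{\mathsf H}
\def\Y{\mathsf Y}
\def\Z{\mathsf Z}
\def\RE{\mathbb R}
\def\Sp{{\mathbb S}^{2}}
\def\ran{\operatorname{ran}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[A short proof of the reconstruction formulae]
{A short proof of the reconstruction formulae in inverse scattering by Lipschitz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mantile and Posilicano which recovers a Lipschitz obstacle from its Far Field operator $F$ at one frequency. The inf-criterion and the series criterion both follow from a single two-sided estimate for the form $\pm\re\langle\psi,F\psi\rangle+t\|F\psi\|^{2}$. No theorem of the Factorization Method is used. For boundary conditions built on either the Dirichlet or the Neumann trace, we obtain the theorem under its original hypotheses. For those built on both traces, we show that the original statement is false, and we prove it under an additional condition which is necessary and sufficient. The same estimate gives a corrected version of the corresponding result for screens.
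\end{abstract}

\maketitle

\section{Introduction}
In \cite{MP}, Mantile and Posilicano considered self-adjoint realizations $\Delta_{\Lambda}$ of the Laplacian with boundary conditions on the Lipschitz boundary $\Gamma$ of a bounded open set $\Omega\subset\RE^{3}$. Their starting point is a formula from \cite{JMPA}. If $\lambda<0$ is not an eigenvalue of $\Delta_{\Lambda}$, it expresses the unitary scattering matrix as $\uno-2\pi iF$, with Far Field operator $F=L\Lambda^{+}_{\lambda}L^{*}$. The operator $\Lambda^{+}_{\lambda}$ carries the boundary conditions. The operator $L$ is built from the Dirichlet trace of plane waves, from their Neumann trace, or from both; these cases are labelled $\sharp=D,N,DN$.

Their main result \cite[Theorem 4.14]{MP} assumes that $\Lambda^{+}_{\lambda}=M^{-1}$, where $M$ is a compact perturbation of a sign-definite operator, and that $\lambda$ avoids certain interior eigenvalues. It asserts that
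\be\label{main}
x\in\Omega\iff\inf_{\langle\psi,\phi^{x}\rangle=1}|\langle\psi,F\psi\rangle|>0
\iff\sum_{j}\frac{|\langle\phi^{x},\psi_{j}\rangle|^{2}}{|z_{j}|}<+\infty\,.
\ee
Here $\psi$ ranges over $L^{2}(\Sp)$, $\phi^{x}$ is the far field pattern of a point source at $x$, and $z_{j}$, $\psi_{j}$ are the nonzero eigenvalues of $F$ and the corresponding orthonormal eigenvectors.

Our proof of \eqref{main} rests on the quadratic form
$$
q(\psi):=\pm\re\langle\psi,F\psi\rangle+t\,\|F\psi\|^{2}\,.
$$
For large $t$, Ehrling's inequality and unitarity make $q(\psi)$ comparable to both $\|L^{*}\psi\|^{2}$ and $|\langle\psi,F\psi\rangle|$. Unlike the latter, $q$ is diagonal with respect to the $\psi_{j}$. It therefore suffices to apply the comparison to each $\psi_{j}$ and to sum, in order to get
$$
\|L^{*}\psi\|^{2}\asymp|\langle\psi,F\psi\rangle|\asymp\sum_{j}|z_{j}|\,|\langle\psi_{j},\psi\rangle|^{2}\,.
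$$
The three conditions in \eqref{main} say that $|\langle\psi,\phi^{x}\rangle|^{2}$ is controlled by the first, the second and the third of these quantities. We obtain the following results.
\par\noindent $\bullet$ For $\sharp=D,N$, \eqref{main} holds under the hypotheses of \cite{MP}, for the whole range of Sobolev indices allowed there (Theorem \ref{obstacle}).
\par\noindent $\bullet$ For $\sharp=DN$, those hypotheses do not imply \eqref{main}: there is a counterexample in the unit ball (Subsection \ref{counter}). We prove that \eqref{main} holds if and only if $L$ is injective on the closure of $\ran(M^{-1}L^{*})$ (Theorem \ref{obstacle}). Thus \cite[Theorem 4.14]{MP} is proved in every instance in which it is true.
\par\noindent $\bullet$ For screens, we prove \cite[Theorem 5.6]{MP} with three corrections (Theorem \ref{screen}), none of which can be dropped (Remark \ref{needed}).

The proof of \eqref{main} consists of Lemma \ref{key}, Corollary \ref{range}, Lemmata \ref{points} and \ref{inj}, and the first paragraph of the proof of Theorem \ref{obstacle}. Apart from basic Hilbert space theory, it uses only the textbook facts on the Helmholtz equation stated in Subsection \ref{facts}.

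Both criteria in \eqref{main} are due to Kirsch (see \cite{Kirsch98} and \cite[Section 1.4]{KG}). The usual route to them, followed in \cite{MP} and still in use (see, e.g., \cite{Zil}), passes through three results of \cite{KG}: the inf-criterion (Theorem 1.16), a coercivity lemma (Lemma 1.17) and the $(F^{*}F)^{1/4}$ range identity (Theorem 1.23). The last one requires a second compactness argument to find the limit of the phases $z_{j}/|z_{j}|$, a convexity argument to deduce that the sign of $F$ is coercive, and a comparison of two factorizations of $F$. The form $q$ makes these steps unnecessary; we are not aware of an earlier use of it for this purpose. We also dispense with exterior boundary value problems, data-to-pattern operators and the invertibility of boundary integral operators.

Several ingredients are borrowed. Our one compactness argument is the standard proof of the Ehrling--Lions lemma, and it takes the place of \cite[Lemma 1.17]{KG}. The passage from inequalities to ranges is the rank-one case of Douglas' lemma \cite{Dou}. The closest relatives of $q$ are the operator $F_{\#}=|\re F|+\operatorname{Im}F$ of \cite[Theorem 2.15]{KG} and the inequalities for $\re F$, valid up to finite-dimensional subspaces, of the monotonicity method \cite{GH}, \cite{Fur}. Factorizations through the Herglotz operator are used systematically in \cite[Chapter 2]{CCH}, and Lemma \ref{points} is a variant of the point source argument of \cite{Kirsch98}. Finally, our additional condition for $\sharp=DN$ is analogous to the known exclusion of impedance and transmission eigenvalues (see \cite{ChChH}, \cite{Fur}).

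\section{Notations and preliminaries.}
\subsection{Notations.}{\ }
\vskip5pt\noindent $\bullet$ $\langle\cdot,\cdot\rangle$ stands for scalar products and dualities, conjugate-linear in the first argument. The bilinear pairing of $H^{-t}(\Gamma)$ with $H^{t}(\Gamma)$ is written as an integral.
\vskip5pt\noindent $\bullet$ $a(\psi)\asymp b(\psi)$ means $C^{-1}b(\psi)\le a(\psi)\le C\,b(\psi)$, with $C>0$ independent of $\psi$.
\vskip5pt\noindent $\bullet$ $\B(\Y,\Y^{*})$ is the space of bounded operators from $\Y$ to its dual. An element $M_{\circ}=M_{\circ}^{*}$ of it is sign-definite if $\pm\langle\varphi,M_{\circ}\varphi\rangle\ge c\,\|\varphi\|^{2}$ for all $\varphi$, with a fixed sign and some $c>0$.
\vskip5pt\noindent $\bullet$ $\lambda<0$ is fixed and $k:=|\lambda|^{1/2}$. A \emph{solution} is a solution of $(\Delta+k^{2})u=0$. For $\xi\in\Sp$ we put
$$
\Phi(x):=\frac{e^{ik|x|}}{4\pi|x|}\,,\qquad\Phi_{y}(x):=\Phi(x-y)\,,\qquad\phi^{x}(\xi)\equiv e_{\xi}(x):=e^{-ik\,\xi\cdot x}\,.
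$$
\vskip5pt\noindent $\bullet$ $\Omega\subset\RE^{3}$ is open and bounded, its boundary $\Gamma$ is Lipschitz, and $\Omega_{\rm ex}:=\RE^{3}\backslash\overline\Omega$ is connected.
\vskip5pt\noindent $\bullet$ $\gamma_{0}$ and $\gamma_{1}$ are the trace and the derivative along the outer normal $\nu$ on $\Gamma$. Their jumps $[\gamma_{0}]$ and $[\gamma_{1}]$ are taken as interior value minus exterior value.
\vskip5pt\noindent $\bullet$ $E^{-}_{D}$ (resp.\ $E^{-}_{N}$) is the set of the $\lambda<0$ which are not Dirichlet (resp.\ Neumann) eigenvalues of $\Delta$ in $\Omega$, and $E^{-}_{DN}:=E^{-}_{D}\cup E^{-}_{N}$.

\subsection{Densities on Lipschitz surfaces.}
A \emph{density} is a pair $\varphi=\varphi_{0}\oplus\varphi_{1}\in H^{-1/2}(\Gamma)\oplus L^{2}(\Gamma)$. It defines a distribution $T_{\varphi}\in H^{-2}(\RE^{3})$, supported in $\Gamma$, and a function $L\varphi\in L^{2}(\Sp)$:
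$$
T_{\varphi}(w):=\int_{\Gamma}(\varphi_{0}\,\gamma_{0}w+\varphi_{1}\,\gamma_{1}w)\,d\sigma\,,\qquad
L\varphi(\xi):=c_{\lambda}T_{\varphi}(e_{\xi})\,,
$$
where $c_{\lambda}:=2^{-1/2}(2\pi)^{-3/2}|\lambda|^{1/4}$. Since $|L\varphi(\xi)|\le C\|\varphi\|$ uniformly in $\xi$, dominated convergence shows that $L$ maps weakly null sequences to null sequences. Hence $L$ is compact.

For $s\in[0,1/2]$ we denote by $L^{\sharp}$ the restriction of $L$ to the Hilbert space $\Y^{s}_{\sharp}$, where
\begin{gather*}
\Y^{s}_{D}:=H^{s-1/2}(\Gamma)\oplus\{0\}\,,\qquad\Y^{s}_{N}:=\{0\}\oplus H^{s+1/2}(\Gamma)\,,\\
\Y^{s}_{DN}:=H^{s-1/2}(\Gamma)\oplus H^{s}(\Gamma)\,.
\end{gather*}
These are the operators $L^{\sharp}_{\lambda}$ and the spaces $(\mathsf X^{s}_{\sharp})^{*}$ of \cite[Notation 4.1]{MP}.

\begin{remark}
In \cite{MP} the test function $\phi^{x}$ is printed with the opposite sign in the exponent. Since $L^{\sharp}_{\lambda}$ is defined there by a pairing which conjugates the plane wave, that choice detects $-\Omega$ instead of $\Omega$. We use the sign of \cite{KG}.
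\end{remark}

\subsection{The Helmholtz equation in Lipschitz domains.}\label{facts}
We need the following classical facts.
\vskip5pt\noindent
(H1) \emph{Rellich's lemma} (\cite[Theorem 2.14]{CK} and analyticity). Let $T$ be a compactly supported distribution such that $T(e_{\xi})=0$ for all $\xi\in\Sp$, i.e., such that $\Phi*T$ has zero far field pattern. Then $\Phi*T=0$ in the unbounded component of $\RE^{3}\backslash\supp T$.
\vskip5pt\noindent
(H2) \emph{Jump relations} (\cite[Theorem 6.11]{McL}). If $\varphi\in H^{-1/2}(\Gamma)\oplus H^{1/2}(\Gamma)$, then $u=\Phi*T_{\varphi}$ is a solution off $\Gamma$, of class $H^{1}$ in $\Omega$ and in bounded parts of $\Omega_{\rm ex}$. Moreover $[\gamma_{1}]u=\varphi_{0}$ and $[\gamma_{0}]u=-\varphi_{1}$.
\vskip5pt\noindent
(H3) \emph{Green's formulae} (\cite[Theorems 4.4 and 6.10]{McL}). If $v\in H^{1}(\Omega)$ is a solution, then
$$
\int_{\Gamma}(\gamma_{0}g\,\gamma_{1}v-\gamma_{1}g\,\gamma_{0}v)\,d\sigma=
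\begin{cases}v(x)&\text{if $g=\Phi_{x}$, $x\in\Omega$,}\\
0&\text{if $g\in H^{1}(\Omega)$ is a solution.}\end{cases}
$$
\vskip5pt\noindent
(H4) \emph{Interior problems} (\cite[Theorems 4.10 and 4.24]{McL}). If $\lambda\in E^{-}_{D}$ (resp.\ $\lambda\in E^{-}_{N}$), there is exactly one solution $w\in H^{1}(\Omega)$ with prescribed $\gamma_{0}w\in H^{1/2}(\Gamma)$ (resp.\ $\gamma_{1}w\in H^{-1/2}(\Gamma)$). By Ne\v cas' regularity theorem, a solution $w\in H^{1}(\Omega)$ has $\gamma_{0}w\in H^{1}(\Gamma)$ if and only if $\gamma_{1}w\in L^{2}(\Gamma)$.

\section{The quadratic form of the Far Field operator.}\label{abstract}
In this section $\Y$ and $\HH$ are arbitrary Hilbert spaces and $L:\Y\to\HH$ is any compact operator. We assume that
\vskip5pt\noindent
1. $M=M_{\circ}+K\in\B(\Y,\Y^{*})$ is bijective, with $M_{\circ}$ sign-definite and $K$ compact;
\par\noindent
2. $\uno-2\pi iF$ is unitary, where $F:=LM^{-1}L^{*}$.
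\vskip5pt\noindent
Then $F$ is compact and normal, so that
\be\label{spectral}
F\psi=\sum_{j}z_{j}\langle\psi_{j},\psi\rangle\,\psi_{j}\,,\qquad z_{j}\not=0\,,\quad\text{$\{\psi_{j}\}$ orthonormal.}
\ee
Expanding the identity $\|\psi-2\pi iF\psi\|^{2}=\|\psi\|^{2}$ gives
\be\label{optical}
\pi\,\|F\psi\|^{2}=-\operatorname{Im}\langle\psi,F\psi\rangle\le|\langle\psi,F\psi\rangle|\,.
\ee
We shall use the following condition, which is automatic when $L$ is injective:
\be\label{I}
\text{$L$ is injective on $\Z:=\overline{\ran(M^{-1}L^{*})}$.}
\ee

\begin{lemma}\label{key}
If \eqref{I} holds, then
\be\label{three}
\|L^{*}\psi\|^{2}\asymp|\langle\psi,F\psi\rangle|\asymp\sum_{j}|z_{j}|\,|\langle\psi_{j},\psi\rangle|^{2}\,,\qquad\psi\in\HH\,.
\ee
\end{lemma}
\begin{proof}
Fix the sign and $c>0$ so that $\pm\langle\varphi,M_{\circ}\varphi\rangle\ge2c\,\|\varphi\|^{2}$. There exists $t>0$ such that
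\be\label{ehrling}
|\langle\varphi,K\varphi\rangle|\le c\,\|\varphi\|^{2}+t\,\|L\varphi\|^{2}\,,\qquad\varphi\in\Z\,.
\ee
Otherwise there are unit vectors $\varphi_{n}\in\Z$ with $|\langle\varphi_{n},K\varphi_{n}\rangle|>c+n\|L\varphi_{n}\|^{2}$. Then $L\varphi_{n}\to0$, so by \eqref{I} every weak limit point of $\{\varphi_{n}\}$ is zero. Hence $K\varphi_{n}\to0$, which contradicts $|\langle\varphi_{n},K\varphi_{n}\rangle|>c$.

Put $q(\psi):=\pm\re\langle\psi,F\psi\rangle+t\,\|F\psi\|^{2}$ and $\varphi:=M^{-1}L^{*}\psi\in\Z$. Then $F\psi=L\varphi$ and $\langle F\psi,\psi\rangle=\langle\varphi,M\varphi\rangle$. By \eqref{ehrling} and \eqref{optical},
$$
c\,\|\varphi\|^{2}\le q(\psi)\le\Big(1+\frac t\pi\Big)|\langle\psi,F\psi\rangle|\le\Big(1+\frac t\pi\Big)\|M\|\,\|\varphi\|^{2}\,.
$$
Since $\|\varphi\|\asymp\|L^{*}\psi\|$, this shows that $\|L^{*}\psi\|^{2}\asymp q(\psi)\asymp|\langle\psi,F\psi\rangle|$. In particular $q(\psi_{j})\asymp|z_{j}|$, uniformly in $j$. Finally, \eqref{spectral} gives $q(\psi)=\sum_{j}q(\psi_{j})\,|\langle\psi_{j},\psi\rangle|^{2}$.
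\end{proof}

\begin{corollary}\label{range}
If \eqref{I} holds and $\phi\in\HH\backslash\{0\}$, the following are equivalent:
\begin{itemize}
\item[(a)] $\phi\in\ran(L)$;
\item[(b)] $\inf\{|\langle\psi,F\psi\rangle|:\langle\psi,\phi\rangle=1\}>0$;
\item[(c)] $\phi\perp\ker(F)$ and $\sum_{j}|z_{j}|^{-1}|\langle\phi,\psi_{j}\rangle|^{2}<+\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
Consider the statement that $|\langle\phi,\psi\rangle|^{2}\le C\,p(\psi)$ for some $C$ and all $\psi$, where $p$ is one of the three quantities in \eqref{three}. By Lemma \ref{key}, its truth does not depend on the choice of $p$.

For the first choice, it says that $L^{*}\psi\mapsto\langle\phi,\psi\rangle$ is a well-defined bounded functional on $\ran(L^{*})$. By Riesz' theorem, this means that $\langle\phi,\psi\rangle=\langle\varphi,L^{*}\psi\rangle$ for some $\varphi\in\Y$ and all $\psi$, which is (a). For the second choice it is (b), by homogeneity. For the third choice, it follows from (c) by the Cauchy--Schwarz inequality. Conversely, it forces $\phi\perp\ker(F)$, and taking $\psi=\sum_{j\le n}|z_{j}|^{-1}\langle\psi_{j},\phi\rangle\psi_{j}$ gives $s_{n}^{2}\le Cs_{n}$ for the partial sums $s_{n}$ of the series in (c).
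\end{proof}

\begin{remark}
Suppose, in place of assumption 1 and \eqref{I}, that $M$ is coercive, i.e., $|\langle\varphi,M\varphi\rangle|\ge c\,\|\varphi\|^{2}$. The numerical range of $M$ is convex by the Toeplitz--Hausdorff theorem, so $\re(\omega\langle\varphi,M\varphi\rangle)\ge c\,\|\varphi\|^{2}$ for some $\omega$ with $|\omega|=1$. The second paragraph of the proof of Lemma \ref{key} then works with $q(\psi):=\re(\omega\langle F\psi,\psi\rangle)$. Hence coercivity yields the series criterion as well as the inf-criterion noted in \cite[Remark 4.15]{MP}.
\end{remark}

\section{Inverse Scattering for obstacles with a Lipschitz boundary.}
It remains to study the range and the kernel of $L^{\sharp}$. The index $s\in[0,1/2]$ is arbitrary throughout.

\begin{lemma}\label{points}
Let $\lambda\in E^{-}_{\sharp}$, $\sharp=D,N,DN$. Then $x\in\Omega$ if and only if $\phi^{x}\in\ran(L^{\sharp})$.
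\end{lemma}
\begin{proof}
Let $x\in\Omega$. Put $g:=\Phi_{x}-w$, where the solution $w\in H^{1}(\Omega)$ is chosen so that $\gamma_{0}g=0$ if $\sharp=D$, $\gamma_{1}g=0$ if $\sharp=N$, and $w=0$ if $\sharp=DN$. Since $\Phi_{x}$ is smooth near $\Gamma$, (H4) shows that $\varphi:=(-\gamma_{1}g)\oplus\gamma_{0}g$ belongs to $L^{2}(\Gamma)\oplus H^{1}(\Gamma)$. Hence $\varphi\in\Y^{s}_{\sharp}$, and (H3) with $v=e_{\xi}$ gives $L\varphi=c_{\lambda}\phi^{x}$.

Now suppose that $x\notin\Omega$ and that $L\varphi=c_{\lambda}\phi^{x}$ for some density $\varphi$. By (H1), applied to $T_{\varphi}-\delta_{x}$,
\be\label{source}
T_{\varphi}(\Phi_{y})=\Phi(y-x)\,,\qquad y\in\Omega_{\rm ex}\backslash\{x\}\,.
\ee
There is a unit vector $e$ such that $y_{r}:=x+re$ satisfies $\dist(y_{r},\Omega)\ge cr$ for small $r>0$; when $x\in\Gamma$, this is the exterior cone property. Put $g_{r}:=r\,\Phi_{y_{r}}$. For $z\in\Gamma$ we have
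$$
|g_{r}(z)|+|\nabla g_{r}(z)|\le\frac{C\,r}{|z-y_{r}|^{2}}\,,\qquad\text{and}\qquad\int_{\Gamma}\frac{d\sigma(z)}{|z-y_{r}|^{4}}\le\frac{C}{r^{2}}\,.
$$
The second bound follows by summing over dyadic shells, since a ball of radius $\rho$ meets $\Gamma$ in a set of area $O(\rho^{2})$. Thus $\gamma_{0}g_{r}\oplus\gamma_{1}g_{r}$ is bounded in $H^{1}(\Gamma)\oplus L^{2}(\Gamma)$ and tends to zero almost everywhere as $r\downarrow0$. It therefore tends to zero weakly, and so $T_{\varphi}(g_{r})\to0$. But $|T_{\varphi}(g_{r})|=1/(4\pi)$ by \eqref{source}, a contradiction.
\end{proof}

\begin{lemma}\label{inj}
Let $\lambda\in E^{-}_{\sharp}$, $\sharp=D,N$. Then $L^{\sharp}$ is injective.
\end{lemma}
\begin{proof}
If $L^{\sharp}\varphi=0$, then $u:=\Phi*T_{\varphi}$ vanishes in $\Omega_{\rm ex}$ by (H1). By (H2), $[\gamma_{0}]u=0$ if $\sharp=D$ and $[\gamma_{1}]u=0$ if $\sharp=N$. Hence $u$ also vanishes in $\Omega$, by (H4). Both jumps of $u$ are then zero, and so $\varphi=0$.
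\end{proof}

The hypotheses of the next theorem are contained in those of \cite[Theorem 4.14]{MP}, where $M=M^{+}_{\lambda}$, $F=F^{\Lambda}_{\lambda}$, and $\uno-2\pi iF$ is the scattering matrix.

\begin{theorem}\label{obstacle}
Let $\lambda\in E^{-}_{\sharp}$, $\sharp=D,N,DN$, and $s\in[0,1/2]$. Let the bijection $M\in\B(\Y^{s}_{\sharp},(\Y^{s}_{\sharp})^{*})$ be the sum of a sign-definite and a compact operator. Put $F=L^{\sharp}M^{-1}(L^{\sharp})^{*}$ and suppose that $\uno-2\pi iF$ is unitary.
\par\noindent
1) If $\sharp=D$ or $\sharp=N$, then the equivalences \eqref{main} hold for every $x\in\RE^{3}$.
\par\noindent
2) If $\sharp=DN$, then they hold for every $x\in\RE^{3}$ if and only if $L^{DN}$ satisfies \eqref{I}.
\end{theorem}
\begin{proof}
Assume \eqref{I}; for $\sharp=D,N$ it holds by Lemma \ref{inj}. Then \eqref{main} follows from Lemma \ref{points} and Corollary \ref{range}, once we know that $\phi^{x}\perp\ker(F)$ for every $x\in\RE^{3}$. The same two results give this for $x\in\Omega$, and it extends to all $x$ because $x\mapsto\langle\psi,\phi^{x}\rangle$ is real-analytic.

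It remains to show that \eqref{I} is necessary when $\sharp=DN$; here we write $L$ for $L^{DN}$. Let $0\not=\varphi\in\Z\cap\ker(L)$ and choose $f_{n}\in L^{2}(\Sp)$ with $M^{-1}L^{*}f_{n}\to\varphi$. Then
$$
\lim_{n}\,\langle Ff_{n},f_{n}\rangle=\langle\varphi,M\varphi\rangle=\lim_{n}\,\langle\varphi,L^{*}f_{n}\rangle=\lim_{n}\,\langle L\varphi,f_{n}\rangle=0\,.
$$
The functions $v_{n}(x):=\langle\phi^{x},f_{n}\rangle$ are solutions, and
$$
c_{\lambda}(\gamma_{0}v_{n}\oplus\gamma_{1}v_{n})=L^{*}f_{n}\to M\varphi\not=0\qquad\text{in $L^{2}(\Gamma)\oplus H^{-1/2}(\Gamma)$.}
$$
Every solution $v\in H^{1}(\Omega)$ satisfies $\|v\|_{H^{1}(\Omega)}\le C\|\gamma_{1}v-i\gamma_{0}v\|_{H^{-1/2}(\Gamma)}$, by the Fredholm alternative for the impedance problem. Indeed, that problem has at most one solution: $\langle\gamma_{0}v,\gamma_{1}v\rangle=\|\nabla v\|^{2}-k^{2}\|v\|^{2}$ is real, so $\gamma_{1}v=i\gamma_{0}v$ makes both traces vanish, and then $v=0$ by (H3).

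Therefore $v_{n}$ converges in $H^{1}(\Omega)$, and pointwise by (H3), to a solution $v$ with nonzero Cauchy data. Pick $x\in\Omega$ with $v(x)\not=0$. The vectors $f_{n}/v_{n}(x)$ show that the infimum in \eqref{main} is zero at this $x$.
\end{proof}

\subsection{Applications and a counterexample.}\label{counter}
Part 1 of Theorem \ref{obstacle} covers the Dirichlet, Neumann and semi-transparent obstacles of \cite[Subsections 4.1.1--4.1.4]{MP}. For $\sharp=DN$, the argument in \cite{MP} relies on the injectivity of $L^{DN}$. However, by (H3),
\be\label{kernel}
L\big(\gamma_{1}v\oplus(-\gamma_{0}v)\big)=0\qquad\text{for every solution $v\in H^{1}(\Omega)$,}
\ee
and this can make \eqref{main} fail, as we now show.

Let $\Omega$ be the unit ball, and let $\gamma_{0}$, $\gamma_{1}$ denote the means of the two one-sided traces. Consider the Laplacian with boundary conditions
\be\label{bc}
\gamma_{0}u=[\gamma_{1}]u\,,\qquad\gamma_{1}u=[\gamma_{0}]u\,.
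\ee
For $u=u_{0}+(-\Delta+z)^{-1}T_{\varphi}$, with $u_{0}\in H^{2}(\RE^{3})$ and $\varphi\in\Y^{1/2}_{DN}$, the jump relations turn \eqref{bc} into $M_{z}\varphi=\gamma_{0}u_{0}\oplus\gamma_{1}u_{0}$, where
$$
M_{z}\varphi:=\varphi_{0}\oplus(-\varphi_{1})-(\gamma_{0}\oplus\gamma_{1})(-\Delta+z)^{-1}T_{\varphi}\,.
$$
This is the model of \cite[Subsection 4.1.5]{MP}: in the notation used there, $M_{z}=-M_{z}^{b}$ with $b_{11}=-1$, $b_{12}=0$, $b_{22}=1$. (The overall sign is the one required by \cite[Remark 3.1]{MP}; it has no effect on $\ker(F)$.) As checked there, the hypotheses of \cite[Theorem 4.14]{MP} hold, with $s=1/2$ and $M=M_{\lambda+i0}$, at every $\lambda\in E^{-}_{DN}$ which is not an eigenvalue of this Laplacian.

There are no negative eigenvalues. An eigenfunction would be a square integrable solution in $\Omega_{\rm ex}$, hence zero there by \cite[Lemma 2.12]{CK}. By \eqref{bc}, its interior Cauchy data $a,b$ would satisfy $a/2=b$ and $b/2=a$, so it would vanish in $\Omega$ too.

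Take $k=\pi/2$. Then $\lambda\in E^{-}_{D}\subseteq E^{-}_{DN}$, since the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$ is $\pi^{2}$. The solution $v(x):=\sin(k|x|)/|x|$ is a multiple of $\int_{\Sp}e^{ik\xi\cdot x}d\sigma(\xi)$, and $\gamma_{0}v=1$, $\gamma_{1}v=-1$. Thus $(L^{DN})^{*}1$ is a multiple of $h:=1\oplus(-1)$. Put
$$
\varphi:=\gamma_{1}v\oplus(-\gamma_{0}v)=(-1)\oplus(-1)\,.
$$
The kernel of $(-\Delta+\lambda+i0)^{-1}$ is $\overline\Phi$. By the complex conjugate of (H3), $\overline\Phi*T_{\varphi}$ equals $v$ in $\Omega$ and $0$ in $\Omega_{\rm ex}$. Hence
$$
M\varphi=-h-\tfrac12\,h=-\tfrac32\,h\,.
$$
So $F1$ is a multiple of $L\varphi$, which is zero by \eqref{kernel}. Since $\phi^{0}=1$, the infimum in \eqref{main} vanishes at the point $0\in\Omega$.

\section{Inverse Scattering for non-closed Lipschitz surfaces.}
Let $\Gamma_{\!\circ}$ be the boundary of a second bounded Lipschitz open set. Let $\Sigma\subset\Gamma$ and $\Sigma_{\circ}\subset\Gamma_{\!\circ}$ be nonempty and relatively open, with Lipschitz boundaries, and assume that
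\be\label{conn}
\RE^{3}\backslash(\overline\Sigma\cup\overline{\Sigma_{\circ}})\quad\text{is connected.}
\ee
Let $\widetilde\Y^{s}_{\sharp}$ be the closed subspace of $\Y^{s}_{\sharp}$ formed by the densities supported in $\overline\Sigma$, and let $\widetilde L^{\sharp}$ be the restriction of $L$ to it. The test function is $\phi^{\Sigma_{\circ}}(\xi):=T_{\circ}(e_{\xi})$, where
$$
T_{\circ}(w):=\begin{cases}\int_{\Sigma_{\circ}}w\,d\sigma&\text{if $\sharp=D,DN$,}\\[3pt]
\int_{\Sigma_{\circ}}\eta\,\partial_{\nu}w\,d\sigma&\text{if $\sharp=N$,}\end{cases}
\qquad\eta(x):=\dist(x,\Gamma_{\!\circ}\backslash\Sigma_{\circ})\,.
$$
The next lemma follows from (H2) when $\varphi_{1}\in H^{1/2}(\Gamma)$. We prove it for all densities in order to include the case $\sharp=DN$, $s<1/2$.

\begin{lemma}\label{support}
Every density satisfies $\supp T_{\varphi}=\supp\varphi_{0}\cup\supp\varphi_{1}$.
\end{lemma}
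\begin{proof}
The inclusion $\subseteq$ is clear. Conversely, let $T_{\varphi}$ vanish in an open set $U$ in which $\Omega$ is given by $x_{3}<f(x_{1},x_{2})$, with $f$ Lipschitz. Take mollifications $f_{n}$ of $f$ with $|f_{n}-f|\le1/n$, and $\theta\in C^{\infty}_{\rm comp}(\RE)$ with $\theta(t)=t$ on $[-1,1]$. For $\chi\in C^{\infty}_{\rm comp}(U)$ put $w_{n}:=n^{-1}\chi\,\theta(n(x_{3}-f_{n}))$.

The $w_{n}$ and their gradients are uniformly bounded, and their supports have volume $O(1/n)$. So $w_{n}\to0$ in $H^{1}(\RE^{3})$ and $\gamma_{0}w_{n}\to0$ in $H^{1/2}(\Gamma)$. Moreover
$$
\gamma_{1}w_{n}=\chi\,\nu\cdot(-\nabla f_{n},1)+O(1/n)\to\chi\,(1+|\nabla f|^{2})^{1/2}
$$
boundedly and almost everywhere. Since $T_{\varphi}(w_{n})=0$, we get $\int_{\Gamma}\varphi_{1}\chi\,(1+|\nabla f|^{2})^{1/2}d\sigma=0$ for all $\chi$. Thus $\varphi_{1}=0$ on $U\cap\Gamma$, and then $T_{\varphi}(\chi)=0$ gives $\varphi_{0}=0$ there.
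\end{proof}

\begin{lemma}\label{sigma}
$\widetilde L^{\sharp}$ is injective, $\phi^{\Sigma_{\circ}}\not=0$, and $\Sigma_{\circ}\subset\Sigma$ if and only if $\phi^{\Sigma_{\circ}}\in\ran(\widetilde L^{\sharp})$.
\end{lemma}
\begin{proof}
Suppose that $\widetilde L^{\sharp}\varphi=a\,c_{\lambda}\phi^{\Sigma_{\circ}}$ with $a\in\{0,1\}$, and put $T:=T_{\varphi}-aT_{\circ}\in H^{-2}(\RE^{3})$. Then $\Phi*T$ is locally square integrable. By (H1) and \eqref{conn} it vanishes almost everywhere, so $T=0$.

Now apply Lemma \ref{support}. If $a=0$, it gives $\varphi=0$. If $a=1$, it gives $\overline{\Sigma_{\circ}}=\supp T_{\varphi}\subseteq\overline\Sigma$; in particular $\varphi=0$ is impossible, so $\phi^{\Sigma_{\circ}}\not=0$. By invariance of domain $\Sigma_{\circ}$ is then open in $\Gamma$. Hence it lies in the relative interior of $\overline\Sigma$, which is $\Sigma$.

Conversely, let $\Sigma_{\circ}\subset\Sigma$. Again $\Sigma_{\circ}$ is open in $\Gamma$, and on it the normals of $\Gamma$ and $\Gamma_{\!\circ}$ agree up to a locally constant sign $\epsilon$. So $T_{\circ}=T_{\varphi}$, where $\varphi=1_{\Sigma_{\circ}}\oplus0$ if $\sharp=D,DN$ and $\varphi=0\oplus\epsilon\eta1_{\Sigma_{\circ}}$ if $\sharp=N$. The function $\epsilon\eta1_{\Sigma_{\circ}}$ is Lipschitz on $\Gamma$, since $\eta$ is Lipschitz and vanishes on $\overline{\Sigma_{\circ}}\backslash\Sigma_{\circ}$. In both cases $\varphi\in\widetilde\Y^{s}_{\sharp}$.
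\end{proof}

\begin{theorem}\label{screen}
Let $\lambda<0$, $\sharp=D,N,DN$, and $s\in[0,1/2]$. Let the bijection $M\in\B(\widetilde\Y^{s}_{\sharp},(\widetilde\Y^{s}_{\sharp})^{*})$ be the sum of a sign-definite and a compact operator. Put $F=\widetilde L^{\sharp}M^{-1}(\widetilde L^{\sharp})^{*}$ and suppose that $\uno-2\pi iF$ is unitary. If \eqref{conn} holds, then
\begin{align*}
\Sigma_{\circ}\subset\Sigma&\iff\inf_{\langle\psi,\phi^{\Sigma_{\circ}}\rangle=1}|\langle\psi,F\psi\rangle|>0\\
&\iff\phi^{\Sigma_{\circ}}\perp\ker(F)\ \text{ and }\ \sum_{j}\frac{|\langle\phi^{\Sigma_{\circ}},\psi_{j}\rangle|^{2}}{|z_{j}|}<+\infty\,.
\end{align*}
\end{theorem}
\begin{proof}
Combine Lemma \ref{sigma} with Corollary \ref{range}.
\end{proof}

\begin{remark}\label{needed}
The statement of \cite[Theorem 5.6]{MP} differs in three respects. It uses the test function $\int_{\Sigma_{\circ}}\phi^{x}d\sigma(x)$ also for $\sharp=N$, it omits the condition $\phi^{\Sigma_{\circ}}\perp\ker(F)$, and it has no closures in \eqref{conn}. Each change is needed. Let $\Sigma_{\pm}:=\{|x|=\pi/k,\ \pm x_{3}>0\}$, and let $\Sigma_{\rm d}$ be a disc in the plane $x_{3}=0$, centered at the origin, of radius less than $\pi/k$. Since $\sin\pi=0$,
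\be\label{sphere}
\int_{\Sigma_{+}}\phi^{x}\,d\sigma(x)+\int_{\Sigma_{-}}\phi^{x}\,d\sigma(x)=0\,.
\ee
\par\noindent
1) For the Neumann screen $\Sigma=\Sigma_{\rm d}$, every function in $\ran(\widetilde L^{N})$ is odd in $\xi_{3}$, while $\int_{\Sigma}\phi^{x}d\sigma(x)$ is even and nonzero. By Corollary \ref{range}, this test function gives infimum zero although $\Sigma_{\circ}=\Sigma$.
\par\noindent
2) For the Dirichlet screen $\Sigma=\Sigma_{\rm d}$, every $\psi_{j}$ is even in $\xi_{3}$, while $\phi^{\Sigma_{+}}$ is odd by \eqref{sphere}. So the series vanishes although $\Sigma_{+}\not\subset\Sigma$.
\par\noindent
3) For the Dirichlet screen $\Sigma=\Sigma_{-}$, the set $\RE^{3}\backslash(\Sigma\cup\Sigma_{+})$ is connected, and $\phi^{\Sigma_{+}}=-\phi^{\Sigma}$ by \eqref{sphere}. So the infimum is positive although $\Sigma_{+}\not\subset\Sigma$.
\end{remark}

\begin{thebibliography}{99}
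\bibitem{CCH} F. Cakoni, D. Colton, H. Haddar: {\it Inverse Scattering Theory and Transmission Eigenvalues.} 2nd ed., SIAM, Philadelphia, 2022.
\bibitem{ChChH} M. Chamaillard, N. Chaulet, H. Haddar: Analysis of the factorization method for a general class of boundary conditions. arXiv:1309.3854, 2013.
\bibitem{CK} D. Colton, R. Kress: {\it Inverse Acoustic and Electromagnetic Scattering Theory.} 3rd ed., Springer, New York, 2013.
\bibitem{Dou} R. G. Douglas: On majorization, factorization, and range inclusion of operators on Hilbert space. {\it Proc. Amer. Math. Soc.} {\bf 17} (1966), 413-415.
\bibitem{Fur} T. Furuya: Remarks on the factorization and monotonicity method for inverse acoustic scatterings. arXiv:2101.06923, 2021.
\bibitem{GH} R. Griesmaier, B. Harrach: Monotonicity in inverse medium scattering on unbounded domains. arXiv:1802.06264, 2018.
\bibitem{Kirsch98} A. Kirsch: Characterization of the shape of a scattering obstacle using the spectral data of the far field operator. {\it Inverse Problems} {\bf 14} (1998), 1489-1512.
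\bibitem{KG} A. Kirsch, N. Grinberg: {\it The Factorization Method for Inverse Problems.} Oxford University Press, Oxford, 2008.
\bibitem{JMPA} A. Mantile, A. Posilicano: Asymptotic completeness and S-matrix for singular perturbations. {\it J. Math. Pures Appl.} (2019), doi:10.1016/j.matpur.2019.01.017.
\bibitem{MP} A. Mantile, A. Posilicano: Inverse Scattering for the Laplace operator with boundary conditions on Lipschitz surfaces. arXiv:1901.09289, 2019. (Statement numbers refer to the arXiv text.)
\bibitem{McL} W. McLean: {\it Strongly Elliptic Systems and Boundary Integral Equations.} Cambridge University Press, Cambridge, 2000.
\bibitem{Zil} D. Zilberberg: Reconstruction of the support of an inhomogeneity for the fractional Helmholtz equation. arXiv:2604.26154, 2026.
\end{thebibliography}
\end{document}
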